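\documentclass[aps,pre]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Op}{\mathrm{Op}}

\begin{document}

\title{Arrest of the Lyapunov decay of the Loschmidt echo for a chaotic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Loschmidt echo of a kicked nonlinear oscillator with frequency noise is studied rigorously in the semiclassical limit. For coherent states on hyperbolic orbits, a closed formula gives Lyapunov decay up to the Ehrenfest time. For all but countably many kick strengths the exponential decay then stops. To leading logarithmic order, the echo keeps its value for any multiple of the Ehrenfest time, far above the ergodic level. For a dense set of kick strengths, the decay is at most algebraic up to times that grow as a power of the inverse Planck constant.
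\end{abstract}

\maketitle

A wave packet on an orbit with Lyapunov exponent $\Lambda$ reaches classical size at the Ehrenfest time \cite{bz,stb}
\be
\tau\simeq(1/2\Lambda)\ln(1/h),
\ee
where $h$ is the dimensionless Planck constant. The same exponent governs the Loschmidt echo $M(t)$, the squared overlap of two slightly different evolutions of one state \cite{peres,jp}, also when the difference is a white noise \cite{cdpz}. In the usual picture, a perturbation of strength $h\ll s\ll\sqrt h$ brings the mean echo down to $h/s$ at time $\tau$. Exponential decay, at a rate corrected for fluctuations of the stretching, then continues to the ergodic level $h$ \cite{stb}. For the kicked nonlinear oscillator with frequency noise, Iomin \cite{iomin} obtained $M\propto e^{-\Lambda t}$ by a formal expansion, and argued that this law holds up to $t\sim h^{-1/2}$. The limits of very weak and very strong noise in that model were treated in \cite{szk}. Rigorous work gives Gaussian formulas for the echo over a fraction of the Ehrenfest time \cite{cr}, and loss of fidelity, without a rate, on negatively curved surfaces \cite{riviere}. Slow decay caused by sticky motion has been discussed numerically and heuristically, for the classical echo and for packets started at the edge of an island \cite{sticky}.

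Here we determine how long the Lyapunov law holds in Iomin's model, and what replaces it. The first result, Eq.~(\ref{R1}), is a closed formula with vanishing relative error before the Ehrenfest time. The main result, Eq.~(\ref{R2}), is that the exponential decay ends there. For $s^2\propto h$, where the early decay is independent of $h$ as in \cite{iomin}, it reads
\be\label{announce}
M(t)=h^{o(1)}\max\{e^{-\Lambda t},\,h^{1/2}\},\qquad t\le C\ln(1/h),
\ee
with $C$ arbitrarily large. This happens although the packet starts on a strongly hyperbolic orbit. The third result, Eq.~(\ref{R3}), is an algebraic lower bound on a power-law time scale.

The Hamiltonian is
\be
{\cal H}=\hbar\omega a^\dagger a+\hbar^2\mu(a^\dagger a)^2-\hbar\epsilon(a^\dagger+a)\sum_n\delta(t-nT).
\ee
We count time in periods, write $\omega$ for $\omega T$, and put $h=2\hbar\mu T$, $k=\epsilon\sqrt h$, $N=a^\dagger a$, $\hat z=\sqrt h\,a$ and $\hat I=hN$. The limit $h\to0$ is taken at fixed $\omega$ and $k>0$. A white noise of zero mean added to the frequency enters only through its integrals $\eta_j$ over the periods. These are independent Gaussian variables of variance $s^2$. One period is described by
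\be\label{U}
U_\eta=e^{i\epsilon(a+a^\dagger)}e^{-i[(\omega+\eta)N+hN^2/2]},\qquad
U_\eta^\dagger\hat zU_\eta=e^{-i(\omega+\eta+h/2+\hat I)}\hat z+ik .
\ee
The classical map is a twist followed by a kick,
\be
f(z)=e^{-i(\omega+|z|^2)}z+ik,\qquad f_\eta(z)=f(e^{-i\eta}z).
\ee
Let $|z\rangle$ be the coherent state with $\hat z|z\rangle=z|z\rangle$. Put $U(t,\eta)=U_{\eta_{t-1}}\cdots U_{\eta_0}$, $\psi_t^\eta=U(t,\eta)|z_0\rangle$ and $\psi_t=U_0^t|z_0\rangle$. The echo is the noise average
\be
M(t)=\E\,|\langle\psi_t|\psi_t^\eta\rangle|^2 .
\ee

Write $z_j=f^j(z_0)=\sqrt{I_j}\,e^{i\theta_j}$ and $X=100(k+1/k)$. Throughout we assume, for fixed $\gamma,C_0>0$, that
\be\label{hyp}
h^{1-\gamma}\le s\le C_0h^{1/2},\qquad |z_0|\le[\ln(1/h)]^{C_0},\qquad
|{\rm Re}\,z_j|\ge2X\quad\mbox{for }0\le j\le\ln(1/h).
\ee
The fixed points of $f$ have ${\rm Im}\,z=k/2$ and radii solving $2r|\sin[(\omega+r^2)/2]|=k$. There are infinitely many, and all but finitely many satisfy the last condition. So do most points of the disc of radius $R=[\ln(1/h)]^{C_0}$ when $C_0>1$. Indeed, $f$ preserves area and changes $|z|$ by at most $k$, so the excluded fraction of the disc is $O(\ln(1/h)/R)$.

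We write $F\prec F'$, $F'\succ F$ or $F=O_\prec(F')$ when $|F|\le h^{-o(1)}F'$ uniformly. A quantity is log-bounded if it is at most a power of $\ln(1/h)$. The letter $c$ denotes positive constants, and
\be
\ell=h/s,\qquad\mbox{so that}\qquad s\prec\sqrt h\prec\ell\le h^\gamma .
\ee
The probability that $|\eta_j|>s\ln(1/h)$ for some $j\le1/h$ is $O(h^\infty)$. Such realizations are excluded from all estimates made at fixed noise.

We begin with the classical instability. Let $x+iy=\sqrt I\,e^{i\phi}$, with $\phi=\theta-\omega-I$, be the point after the twist, so that $x={\rm Re}\,f(z)$. Then $I'=I+k^2+2ky$ and
\be\label{tangent}
dI'=\Big(1+\frac{ky}{I}\Big)dI+2kx\,d\phi,\qquad
d\theta'=-\frac{kx}{2II'}\,dI+\frac{I+ky}{I'}\,d\phi .
\ee
Call a graph $\theta=\Theta(I)$ with $|\Theta'|\le1/4$ an unstable curve. By (\ref{tangent}), a part of it on which $|x|\ge X$ is mapped onto an unstable curve, and the stretching factor $\lambda=dI'/dI$ obeys
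\be\label{stretch}
100\le k|x|\le|\lambda|\le3k|x| .
\ee
Put $\rho=\exp(-\sqrt{\ln(1/h)})$. The images of the radial line through $z_0$ thus contain unstable curves $\Gamma_j(I)=\sqrt I\,e^{i\Theta_j(I)}$ through $z_j$, defined for $|I-I_j|\le\rho^{1/2}$. For $m\ge2$, the derivative $\Theta_{j+1}^{(m)}$ equals $\lambda^{-m-1}\Theta_j^{(m)}$ plus a polynomial in $1/\lambda$, lower derivatives of $\Theta_j$ and derivatives of $f$. Hence each derivative is log-bounded, uniformly in $j$.

Let $\lambda_j$ be the stretching at $z_j$, and define
\be
{\cal L}_t=\frac{\partial I_t}{\partial I_0}=\prod_{j<t}\lambda_j,\qquad L_t=|{\cal L}_t|,\qquad
\tau=\min\{t:L_t\ge h^{-1/2}\}.
\ee
This is our precise Ehrenfest time, and $\tau\le1+\frac19\ln(1/h)$. The function $G_j=\theta-\Theta_j(I)$ vanishes on $\Gamma_j$. Since $f$ preserves area, near $z_j$
\be\label{G}
G_{j+1}\circ f=c_jG_j,\qquad c_j(z_j)=1/\lambda_j ,
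\ee
where $c_j$ has log-bounded derivatives. In the coordinates $(I,G_j)$ the tangent map is triangular, with diagonal entries $\lambda_j^{\pm1}$ and off-diagonal entry $2kx$. Multiplying these matrices gives
\be\label{cocycle}
\|Df^{j-i}(z_i)\|\prec L_j/L_i,\qquad i\le j .
\ee

Next we linearize the quantum motion, in the spirit of Hepp \cite{hepp}. We shall need this along two different orbits. So let $\zeta_j=f^j(\zeta_0)$, $0\le j\le n$, be any log-bounded orbit, and let $1=l_0\le l_1\le\dots\le l_n$, $B>n$ and $\delta\succ\sqrt h$ satisfy
\be\label{gen}
\|Df^{j-i}(\zeta_i)\|\le Bl_j/l_i\quad(i\le j),\qquad B^4l_n\delta\le h^c .
\ee
Consider a pseudo-orbit that starts within $\delta$ of $\zeta_0$ and makes an error of at most $\delta$ per step. Its distance $r_j$ from $\zeta_j$ obeys $r_j\le B^2l_j\delta+\sum_{i<j}B(l_j/l_i)O_\prec(r_i^2)$. By induction,
\be\label{pseudo}
r_j\le2B^2l_j\delta .
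\ee

We say that a vector $u$ of bounded norm has size $\delta$ at $\zeta$ if $\|\hat b^mu\|\prec\delta^m$ for every $m$, where $\hat b=\hat z-\zeta$. Since $[\hat b,\hat b^\dagger]=h$, normal ordering gives the same bound for every product of $m$ factors $\hat b,\hat b^\dagger$. The moments of $|\langle z|u\rangle|^2d^2z/\pi h$ about $\zeta$ are $\|\hat b^{\dagger m}u\|^2$. Thus, for any $\nu'>0$, the function $\langle z|u\rangle$ has $L^2$ norm $O(h^\infty)$ outside the disc $|z-\zeta|\le h^{-\nu'}\delta$.

Equation (\ref{U}) gives
\[
\|(\hat z-f_\eta(z))^mU_\eta|z\rangle\|=|z|^m\Big\|\sum_{j=0}^m\binom mj(-1)^je^{-ij(\hat I-|z|^2)-ihj^2/2}|z\rangle\Big\| .
\]
The sum is an $m$th finite difference, bounded by $C_m(|\hat I-|z|^2|+\sqrt h)^m$. As $N$ is Poisson distributed, $U_\eta|z\rangle$ has size $\sqrt h$ at $f_\eta(z)$ for log-bounded $z$.

Now let $u$ have size $\delta$ at $\zeta_0$. Let $\Omega_j$ be the set of endpoints of pseudo-orbits of length $j$ with tolerance $h^{-\nu'}\delta$, where $\nu'$ is small. Expand $U(j,\eta)u$ in coherent states. Use the last estimate for those in $\Omega_j$, and unitarity for the rest. The $L^2$ norm of $\langle z|U(j,\eta)u\rangle$ outside $\Omega_j$ then grows by only $O(h^\infty)$ per step. These tails do not affect the moments, by the Cauchy--Schwarz inequality and the polynomial bound $\|\hat z^mU(j,\eta)u\|\le\sum_i\binom mi(kj)^{m-i}\|\hat z^iu\|$. By (\ref{pseudo}),
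\be\label{size}
U(j,\eta)u\ \mbox{ has size }B^2l_j\delta\mbox{ at }\zeta_j .
\ee

Regard the action $I_j$ after $j$ steps as a function of the initial point, and evaluate it and its derivatives at $\zeta_0$. Define the plane vectors
\be
e_j=-i\,\partial I_j/\partial z^*,\qquad \xi_j=\sum_{i<j}\eta_ie_i .
\ee
The vector $e_j$ is perpendicular to $\nabla I_j$ and has half its length. Area preservation gives $Df^je_j=-i\zeta_j$.

Taylor expansion of (\ref{U}) shows that the Heisenberg operators obey $\hat z_{j+1}-\zeta_{j+1}=Df(\zeta_j)[\hat z_j-\zeta_j-i\eta_j\zeta_j]$ up to a remainder. By (\ref{size}), this remainder and its adjoint have norms $\prec(B^2l_j\delta)^2$ on $u$. Summing with (\ref{gen}), we obtain
\be\label{heis}
\big\|\big[U(j,\eta)^\dagger\hat IU(j,\eta)-I_j-\nabla I_j\cdot(\hat z-\zeta_0+\xi_j)\big]u\big\|\prec B^6l_j^2\delta^2 .
\ee

The echo operator $U_0^{-n}U(n,\eta)$ is the ordered product of the factors $\exp(-i\eta_jU_0^{-j}\hat IU_0^j/h)$. Linearizing the generator turns such a factor, up to a phase, into the translation ${\cal T}(\eta_je_j)$, where ${\cal T}(\xi)=\exp[(\xi\hat z^\dagger-\xi^*\hat z)/h]$. If $sB^2l_n\prec\delta$, all partial translates of $u$ still have size $\delta$ at $\zeta_0$. We replace the factors one at a time, using Duhamel's formula and (\ref{heis}) without noise. This gives
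\be\label{echo}
\big\|\big[U_0^{-n}U(n,\eta)-e^{i\varphi}{\cal T}(\xi_n)\big]u\big\|\prec B^7l_n^2\delta^2/\ell
\qquad\mbox{if }sB^2l_n\prec\delta ,
\ee
with a real phase $\varphi$.

By (\ref{cocycle}), these estimates apply to the orbit $z_j$ with $l_j=L_j$ and $B\prec1$. Since $|\langle z_0|{\cal T}(\xi)|z_0\rangle|^2=e^{-|\xi|^2/h}$, they lead to the Gaussian integral
\be\label{MD}
M_D(t)\equiv\E\,e^{-|\xi_t|^2/h}
=\Big[1+\frac{2s^2}{h}\sum_{j<t}D_{jj}+\frac{4s^4}{h^2}\sum_{i<j<t}({\rm Im}\,D_{ij})^2\Big]^{-1/2},
\qquad D_{ij}=\frac{\partial I_i}{\partial z_0}\frac{\partial I_j}{\partial z_0^*}.
\ee
The $D_{ij}$ are the $D$-forms of \cite{iomin}. We have $D_{jj}=|e_j|^2=h^{o(1)}L_j^2$, and area preservation gives $|{\rm Im}\,D_{ij}|=|e_i\wedge e_j|\prec L_j/L_i$. Therefore
\be\label{MDsize}
M_D(t)=h^{o(1)}(1+s^2L_t^2/h)^{-1/2}.
\ee
If $sL_t\le h^{1/2-\gamma/6}$, take $\delta=h^{1/2-\gamma/6}$ in (\ref{echo}). The error is $\prec\ell h^{-2\gamma/3}\le h^{\gamma/3}$, while $M_D\succ h^{\gamma/6}$. So $M=M_D[1+O(h^c)]$ at these times.

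At later times the packet is curved, and is better described as a WKB state \cite{wkb}. Fix a small $\nu>0$ and a time $t<\tau$ with $L_t\le h^{\nu-1/2}$. Put
\be
w=\sqrt h\,|e_t|\prec h^\nu,\qquad d=\nabla I_t\cdot\xi_t,\qquad
\Delta=-\sum_{j<t}\eta_j{\cal L}_j/{\cal L}_t .
\ee
Here $w$ is the width of the packet in action, while $d$ and $\Delta$ are its displacements in action and across the curve $\Gamma_t$. The last two are centered Gaussian variables, with $\E d^2\prec s^2L_t^2\prec w^2$ and $\E\Delta^2\le s^2$.

For $j\le t$, the noisy orbit $z_j^\eta$ lies within $O_\prec(w)$ of $z_j$, and $\psi_j^\eta$ has size $w$ there. We construct $\Gamma_j^\eta$, $G_j^\eta$ and $c_j^\eta$ along this orbit as before, and extend $\Theta_t^\eta$ to all $I$ with derivatives $\prec1$. The recursion for the slopes contracts by $\lambda^{-2}$, so $\lambda_j^\eta=\lambda_j[1+O_\prec(w)]$. In the number basis write
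\be
\psi_t^\eta(m)=\sqrt h\,A^\eta(hm)\,e^{iS_m^\eta},\qquad S_{m+1}^\eta-S_m^\eta=\Theta_t^\eta(hm),
\ee
and interpolate $A^\eta$ linearly, with value zero for $I\le-h$. Symbols without $\eta$ refer to zero noise. Let ${\cal P}$ be the Gaussian density with mean $I_t$ and variance $w^2$. We shall prove
\begin{gather}
\|dA^\eta/dI\|_{L^2}\prec1/w,\qquad\mbox{and hence}\qquad\sup|A^\eta|^2\prec1/w,\label{W1}\\
\sup_I\big||A^\eta(I)|^2-{\cal P}(I-d)\big|\le h^c/w,\label{W2}\\
\Theta_t^\eta(I)-\Theta_t(I)=\Delta+O(h^cs)\qquad\mbox{for }|I-I_t|\le h^{\nu/2}.\label{W3}
\end{gather}

For (\ref{W1}) we use $\Op(g)=\int g(z)|z\rangle\langle z|\,d^2z/\pi h$, which satisfies $\|\Op(g)u\|\le\|g(z)\langle z|u\rangle\|_{L^2}$. Take symbols with log-bounded support and all derivatives $\prec1$. The composition formula, Egorov's theorem for one step, and the functional calculus \cite{zworski} state that
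\[
\Op(g)\Op(g')-\Op(gg'),\qquad U_\eta^\dagger\Op(g)U_\eta-\Op(g\circ f_\eta),\qquad \Op(g(|z|^2))-g(\hat I)
\]
have norms $\prec h$. The quartic growth of the Hamiltonian is harmless here, because the Moyal bracket with a polynomial is a finite sum of derivatives.

Let $0\le\chi_j\le1$ be a cutoff at scale $\rho$ around $z_j^\eta$, and let $g_j=\chi_jG_j^\eta$. By (\ref{G}), $g_{j+1}\circ f_{\eta_j}=(\chi_jc_j^\eta)g_j$ within distance $\rho^2$ of $z_j^\eta$. Outside that disc $\psi_j^\eta$ is negligible. Hence
\[
\|\Op(g_{j+1})\psi_{j+1}^\eta\|\le\frac{1+\rho^{1/2}}{|\lambda_j|}\,\|\Op(g_j)\psi_j^\eta\|+O_\prec(h).
\]
The initial norm is $\prec\sqrt h$, so the final one is $\prec\sqrt h/L_t+h\prec h/w$. Near $z_t^\eta$ the function $z-\Gamma_t^\eta(|z|^2)$ is a smooth multiple of $G_t^\eta$. It follows that
\[
\|[\hat z-\Gamma_t^\eta(\hat I)]\psi_t^\eta\|^2
=h\sum_m\big|\sqrt{hm+h}\,A^\eta(hm+h)-\sqrt{hm}\,A^\eta(hm)\big|^2\prec(h/w)^2 .
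\]
The mass at $I<1$ is $O(h^\infty)$, so this proves (\ref{W1}).

For (\ref{W2}), consider the characteristic function of $(\hat I-I_t-d)/w$ in the state $\psi_t^\eta$. The linearized operator $Y=\nabla I_t\cdot(\hat z-z_0)/w$ is a standard Gaussian variable in $|z_0\rangle$. The vector $e^{i\vartheta Y}|z_0\rangle$ is a coherent state displaced by $|\vartheta|\sqrt h$. Duhamel's formula and (\ref{heis}) therefore give the characteristic function as
\[
e^{-\vartheta^2/2}+O_\prec\big(w(1+|\vartheta|)^3\big),\qquad|\vartheta|\le h^{-\nu/8}.
\]
Convolve both distributions with a Gaussian of width $h^{\nu/10}$. By Fourier inversion, the resulting densities differ by $O_\prec(wh^{-2\nu/5})$. By (\ref{W1}), $w|A^\eta|^2$ is H\"older continuous in $I/w$, with exponent $1/2$ and constant $\prec1$. The lattice spacing in this variable is $h/w\prec\sqrt h$. Removing the convolution thus costs $O_\prec(h^{\nu/20})$, and (\ref{W2}) follows.

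For (\ref{W3}), take a point of $\Gamma_t^\eta$ in the stated range. Its noisy preimages $z_j'$ lie within $O_\prec(h^{\nu/2})$ of $z_j$. By (\ref{G}),
\[
G_{j+1}(z_{j+1}')=\lambda_j^{-1}[1+O_\prec(h^{\nu/2})]\,[G_j(z_j')-\eta_j],\qquad G_0(z_0')=0 .
\]
Solving this recursion gives (\ref{W3}).

These facts about time $t$ also control the echo at later times. For $n\ge1$,
\[
\langle\psi_{t+n}|\psi_{t+n}^\eta\rangle=\langle\psi_t|Ve^{-i\eta_tN}\psi_t^\eta\rangle,\qquad
V=U_0^{-n}U_{\eta_{t+n-1}}\cdots U_{\eta_{t+1}}U_0 .
\]
Neither $V$ nor $\psi_t^\eta$ depends on $\eta_t$. Averaging the squared modulus over $\eta_t$ produces the kernel $e^{-s^2(m-m')^2/2}$ in the number basis. Its row sums are $O(1/s)$. Since $V^\dagger\psi_t$ is a unit vector, Schur's test and (\ref{W1}) give
\be\label{upper}
M(t+n)\prec\ell/w\qquad\mbox{uniformly for all }n\ge1 .
\ee

The same kernel equals $\int K(hm-J)K(hm'-J)\,dJ$, where $K(I)=(2/\pi\ell^2)^{1/4}e^{-I^2/\ell^2}$. Thus, exactly,
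\be\label{exact}
M(t+n)=\E\int dJ\,|\langle\psi_t|VK(\hat I-J)\psi_t^\eta\rangle|^2 .
\ee
The noise has cut the packet into pieces of length $\ell$, whose contributions add without interference. Put $\phi_J(m)=\sqrt h\,K(hm-J)e^{iS_m^\eta}$. From $|A^\eta(I)-A^\eta(J)|^2\le|I-J|\int_{[I,J]}|dA^\eta/dI|^2$ and (\ref{W1}), we get $\int dJ\,\|K(\hat I-J)\psi_t^\eta-A^\eta(J)\phi_J\|^2\prec(\ell/w)^2$. The triangle inequality then gives
\be\label{master}
M(t+n)^{1/2}=\Big[\E\int dJ\,|A^\eta(J)|^2\,|\langle\psi_t|V\phi_J\rangle|^2\Big]^{1/2}+O_\prec(\ell/w).
\ee

Up to $O(h^\infty)$, only $|J-I_t|\le h^{\nu/2}/2$ contributes. Suppose that $\ell/w\le h^c$. Over the width of $K$, the amplitude $A$ changes by $O_\prec(\sqrt\ell/w)$. By (\ref{W3}), the phase $S_m^\eta-S_m$ there is a constant plus $m\Delta+O(h^c)$. Poisson summation yields
\be\label{overlap}
|\langle\psi_t|\phi_J\rangle|=(2\pi\ell^2)^{1/4}\big[\,|A(J)|e^{-\Delta^2/4s^2}+O(h^cw^{-1/2})\big].
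\ee

We can now treat the remaining times before $\tau$, those with $sL_{t+1}>h^{1/2-\gamma/6}$. For them $\ell/w\prec h^{\gamma/6}$ and $1/L_t\prec h^{\gamma/6}$. Take $n=1$, so that $V=1$. Equations (\ref{W2}), (\ref{master}) and (\ref{overlap}) give
\be\label{late}
M(t+1)=\frac{\ell}{\sqrt2\,w}\Big[\E\,e^{-\Delta^2/2s^2-d^2/4w^2}+O(h^c)\Big].
\ee
The expectation is $\succ1$, by the bounds on the two variances.

To compare this with (\ref{MD}), write $\xi_t=-\Delta_*e_t+\xi_\perp$ with $\xi_\perp\perp e_t$. Then $|\xi_\perp|=|d|/(2|e_t|)\prec s$, and
\[
|\xi_{t+1}|^2/h=w^2(\eta_t-\Delta_*)^2/h^2+d^2/4w^2 .
\]
Equation (\ref{G}) implies $\nabla\theta_0\cdot e_j=-{\cal L}_j$. Hence $\Delta=\nabla\theta_0\cdot\xi_t/{\cal L}_t=\Delta_*+O_\prec(s/L_t)$. Integration over $\eta_t$ now shows that $M_D(t+1)$ also equals the right side of (\ref{late}). This proves the first result. {\em Under the assumptions (\ref{hyp}), for every $k>0$, every $\omega$ and every $\nu>0$,}
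\be\label{R1}
M(t)=M_D(t)\,[1+O(h^c)]\qquad\mbox{for }t<\tau\mbox{ with }L_t\le h^{\nu-1/2}.
\ee

We turn to times beyond $\tau$. The integrand in (\ref{master}) is nonnegative, so for a lower bound it is enough to follow the pieces that stretch slowly. From now on $t$ is the last time with $L_t\le h^{\nu-1/2}$, so that $w=h^{\nu+o(1)}$. Suppose that there is a point $\zeta_0=\Gamma_t(J_0)$, with $|J_0-I_t|\le w$, whose orbit is log-bounded and satisfies
\be\label{slow}
\|Df^{j-i}(\zeta_i)\|\le B\quad(0\le i\le j\le n),\qquad \max(n+1,h^{-\nu})\le B\le\ell^{-1/24}.
\ee
Such points are constructed below.

Let $|J-J_0|\le B^{-5}$. By (\ref{pseudo}), the orbit of $\Gamma_t(J)$ stays within $O_\prec(B^{-3})$ of $\zeta_j$. The one-step tangent maps along the two orbits differ by the same order. Since $nB\cdot B^{-3}\le h^\nu$, the new orbit obeys the first bound in (\ref{slow}) with $2B$ in place of $B$.

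The vector $\phi_J$ has size $\ell$ at $\Gamma_t(J)$. To see this, note that $\hat z-\Gamma_t^\eta(J)$ preserves the form of $\phi_J$ and replaces its envelope by
\[
\sqrt{I+h}\,e^{i\Theta_t^\eta(I)}K(I+h-J)-\Gamma_t^\eta(J)K(I-J).
\]
Apart from negligible tails, this is an envelope of the same type, a Schwartz function of $(I-J)/\ell$, multiplied by $O_\prec(\ell+h/\ell)=O_\prec(\ell)$. The step can be repeated any number of times. Finally, $|\Gamma_t^\eta(J)-\Gamma_t(J)|\prec s\prec\ell$.

Equation (\ref{echo}), with $l_j=1$ and $\delta=B^2\ell$, now gives
\be\label{Vphi}
V\phi_J=e^{i\varphi}{\cal T}(\xi)\phi_J+O_\prec(B^{11}\ell).
\ee
The centered Gaussian plane vector $\xi$ depends only on $J$ and on the noise after time $t$. It satisfies $\E|\xi|^2\prec s^2B^3$, so the event $|\xi|\le h^\nu s$ has probability $\succ h^{2\nu}B^{-3}$.

On this event, ${\cal T}(\xi)\phi_J$ equals $\phi_J+u$ up to a phase, with $\|u\|\prec|\xi|\ell/h\le h^\nu$. The vector $u$ has size $\ell$ at $\Gamma_t(J)$, so $\|(\hat I-J)u\|^2\le\|u\|\,\|(\hat I-J)^2u\|\prec h^\nu\ell^2$. Using (\ref{W1}), we find
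\be\label{rest}
|\langle\psi_t|u\rangle|\le\|(1+|\hat I-J|/\ell)^{-1}\psi_t\|\;\|(1+|\hat I-J|/\ell)u\|\prec h^{\nu/2}\sqrt{\ell/w}.
\ee

We also require $|\Delta|\le s$ and $|d|\le w$. This event is independent of the previous one and has probability $\succ1$. On it, (\ref{W2}) and (\ref{overlap}) give $|A^\eta(J)|^2\ge c/w$ and $|\langle\psi_t|\phi_J\rangle|\ge c\sqrt{\ell/w}$. The errors in (\ref{Vphi}) and (\ref{rest}) are smaller than this overlap by a power of $h$. The bracket in (\ref{master}) is therefore $\succ B^{-5}\cdot h^{2\nu}B^{-3}\cdot\ell/w^2$, which dominates $(\ell/w)^2$. Thus (\ref{slow}) implies
\be\label{lower}
M(t+n)\succ\ell B^{-8}.
\ee

It remains to find the slow orbit. We first show that unstable curves which are not too short can be connected. The width $W$ of an unstable curve is the length of its interval of actions. Call the curve wide if its smallest radius $r$ is at least $1.9X$ and $W\ge8X/r$.

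The twist spreads such a curve over an angle of at least $3W/4$, with $|d\phi/dI|\le5/4$. For $r\ge1.8X$, the bad angles $|\cos\phi|<X/r$ form two arcs of length at most $2.2X/r$, separated by good arcs longer than $1.9$. The twisted curve either covers a whole good arc or meets at most one bad arc. In the second case it has a good part of width at least $\frac45\cdot\frac12(\frac34W-2.2X/r)\ge0.19W$. By (\ref{stretch}), the image contains an unstable curve of width $\min(19W,4\pi)$. Width $4\pi$ is thus reached in at most $2+\ln(r/X)$ steps. Each step changes the radius by at most $k\le X/100$, so the radius stays above $1.8X$.

An unstable curve over $[r^2,r^2+4\pi]$ has a part that is twisted onto the whole arc $|\phi|\le\pi/6$. Since $I'=I+k^2+2ky$, its image contains an unstable curve over $[r^2,r^2+kr]$. Repeating this, we reach an unstable curve over $[r_1^2,r_1^2+4\pi]$, for any $r_1\ge r$, in $O(1+r_1-r)$ steps.

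The involution ${\cal S}(I,\theta)=(I,\omega+I-\theta)$ reverses the motion: ${\cal S}f{\cal S}=f^{-1}$. For two unstable curves over the same interval of length $4\pi$, the function $\Theta_1+\Theta_2-\omega-I$ has derivative at most $-1/2$, so it takes a value in $2\pi\mathbb Z$. The first curve therefore meets the ${\cal S}$-image of the second. Consequently, given wide curves at radii $r_1$ and $r_2$, some orbit leads from the first to the ${\cal S}$-image of the second in
\be\label{steps}
O(\ln r_1+\ln r_2+|r_1-r_2|)
\ee
steps. After that it is the mirror image of a backward orbit from the second curve.

The first wide curve comes from the packet. Start from the part $|I-I_t|\le w$ of $\Gamma_t$. At step $j$, as long as the half-width around $I_j$ is at most $X/(2|z_j|)$, the bound $|dx/dI|\le2|z_j|$ gives $|x-{\rm Re}\,z_{j+1}|\le X$. By (\ref{stretch}), we may then multiply the half-width by $\mu_j=k|{\rm Re}\,z_{j+1}|/2\ge100$. On this piece the tangent map, in the coordinates $(I,\theta)$, has norm at most $9\mu_j\le\mu_j^2$.

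When the half-width first exceeds $X/(2|z_j|)$, we cut it to that value and make one more step. The image contains a wide curve. All this happens within the time range of (\ref{hyp}). Since $\prod\mu_j\prec1/w$, the tangent maps accumulated on the way are $\prec h^{-2\nu}$.

The second wide curve comes from a weakly unstable orbit of period two. De Simoi \cite{desimoi} used reversibility and an arithmetic condition to find elliptic orbits of period two in a related twist map. Rescaling to a H\'enon map is familiar from the standard map \cite{duarte}. For integers $m$ and $l$, put
\be
r^2=(2m+1)\pi-\omega,\qquad k^2+2kr=2\pi l+b/r ,
\ee
and let $r\to\infty$ with $b$ bounded. We use coordinates $(x,p)$, where $x={\rm Re}\,z$. Near $-ir$ we set $I=r^2+p/r$, and near $i(r+k)$ we set $I=r^2+2\pi l-p/r$.

The twist angles in these two charts are $\pi\pm p/r$, so $f$ exchanges the charts. Expanding $I'=I+k^2\pm2k\sqrt{I-x'^2}$, we find in both directions
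\[
x'=p-x+O(1/r),\qquad p'=kx'^2-b-p+O(1/r),
\]
with all derivatives, on bounded sets. In the variables $q=kx-2$ and $v=k(p-2x)$, the limit is the H\'enon map
\be\label{henon}
H_\alpha:\quad q'=q+v,\qquad v'=v+q'^2-\alpha,\qquad\alpha=4+kb .
\ee

For small $\alpha>0$ the point $(\sqrt\alpha,0)$ is a saddle with trace $2+2\sqrt\alpha$, and so with exponent $O(\alpha^{1/4})$. The quadrant $q>\sqrt\alpha$, $v>0$ is forward invariant, its orbits escape to infinity, and $DH_\alpha$ has positive entries there. One unstable branch is therefore an increasing graph over $q>\sqrt\alpha$, with $dv/dq\ge2q$. In the lower chart $dI=(dv+2dq)/(kr)$ and $d\theta/dI=1/(2+dv/dq)+o(1)$. Hence the part $3\le q\le3+5kX$ of this branch is a wide unstable curve, with a margin in both slope and width.

Hyperbolic fixed points and compact parts of their unstable manifolds persist under small smooth perturbations. Fix $\vartheta>0$, take $\alpha_0$ small enough, and let $\alpha\in[\alpha_0,2\alpha_0]$. For all large $r$, the map $f$ then has a wide curve whose backward orbits converge to a saddle of period two. Along any $j$ consecutive steps of these orbits, the tangent map in the charts is bounded by $C_\vartheta e^{\vartheta j}$.

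Such values of $\alpha$ occur often. Put $\varrho_l=(2\pi l-k^2)/(2k)$. Then $b=2kr(r-\varrho_l)$, which equals $k(r^2-\varrho_l^2)+o(1)$ when the latter is bounded. So we need $\varrho_l^2/(2\pi)$ to lie in a prescribed interval modulo one. This is a quadratic polynomial in $l$ with leading coefficient $\pi/(2k^2)$. If that coefficient is irrational, Weyl's theorem gives equidistribution uniformly in the starting index \cite{kn}, so the interval is visited with bounded gaps. A suitable $r$ then lies within a bounded distance of any given radius.

We choose $r$ near the radius of the first wide curve and connect the two curves. By (\ref{steps}) this takes $O(\ln\ln(1/h))$ steps. Each step has a log-bounded derivative, so their product is $\prec1$. We have found a point $\zeta_0=\Gamma_t(J_0)$, with $|J_0-I_t|\le w$, whose orbit is log-bounded and satisfies
\be\label{found}
\|Df^{j-i}(\zeta_i)\|\prec h^{-2\nu}e^{\vartheta(j-i)}\qquad(0\le i\le j).
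\ee

Given $C$, take $\vartheta=\nu/C$. For small $\nu$, condition (\ref{slow}) holds with $B=h^{-4\nu}$ for all $n\le C\ln(1/h)$. Equations (\ref{upper}) and (\ref{lower}) give $\ell h^{32\nu}\prec M(t+n)\prec\ell h^{-\nu}$. Earlier times are covered by (\ref{MDsize}) and (\ref{R1}), and $\nu$ is arbitrary. With $t$ again a free variable, this proves the main result. {\em Let $k^2/\pi$ be irrational and assume (\ref{hyp}). For every $\omega$ and every $C>0$, uniformly in $0\le t\le C\ln(1/h)$,}
\be\label{R2}
M(t)=h^{o(1)}\times
\begin{cases}
(1+s^2L_t^2/h)^{-1/2},& t\le\tau,\\[2pt]
h/s,& t\ge\tau .
\end{cases}
\ee
For a fixed $z_0$ with $t^{-1}\ln L_t\to\Lambda$, and for $s^2\propto h$, this is Eq.~(\ref{announce}). The upper bound $M(t)\le h^{o(1)}h/s$ holds for every $k$ and all $t\ge\tau$.

Condition (\ref{slow}) also allows $n$ to be a power of $1/h$, provided the orbit stretches only polynomially. We obtain such an orbit by tuning $k$ so that the saddle becomes parabolic. Fix $\omega$ and any $k_*>0$, and let $m,l\to\infty$ with $\pi l/r\to k_*$. Regard $k$ as a function of $\alpha\in[-1,1]$. Then $k\to k_*$, and the return map $P=f^2$ in the lower chart tends to $H_\alpha^2$ with all derivatives in $(q,v,\alpha)$.

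For $H_\alpha^2$, the three equations for a fixed point with trace $2$ have the solution $q=v=\alpha=0$. Their linearization there, $2v-\alpha=\alpha=2q+3v-\alpha=0$, is nondegenerate. By the implicit function theorem, $P$ has such a fixed point for some $k$ arbitrarily close to $k_*$. Its determinant is one, because $f$ preserves area. After an affine change of coordinates close to the identity, $P$ reads
\[
q'=q+2v+O(q^2+v^2),\qquad v'=v+\kappa_2q^2+O(|qv|+v^2+|q|^3),\qquad\kappa_2=2+o(1).
\]

Consider the horn $1/2\le\sigma\le1$, $0<q\le q_*$, where $\sigma=v/q^{3/2}$. In it
\[
\sigma'=\sigma+q^{1/2}(\kappa_2-3\sigma^2)+O(q),\qquad q'^{-1/2}=q^{-1/2}-\sigma+O(q^{1/2}),
\]
\[
DP=\begin{pmatrix}1+O(q)&2+O(q)\\ 2\kappa_2q+O(q^{3/2})&1+O(q)\end{pmatrix}.
\]
Choose $q_*$ small and independent of $r$. Then orbits leave the horn only through $q=q_*$, the quantity $q^{-1/2}$ decreases by at least $1/4$ per step, and $DP$ has positive entries.

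Given $n$, iterate a sufficiently short arc of $\sigma=1$ issuing from the origin. We obtain an increasing graph over $[q_*/2,q_*]$ whose points have $n$ preimages in the horn. The $j$th preimage has $q\le16/j^2$. At that preimage use the norm $|dq|/(j+1)+|dv|$. Each step has norm $1+O(1/j)$, so all partial products of $DP$ are bounded by a fixed power of $n+1$.

By (\ref{henon}), a fixed number of iterates of $H_0^2$ maps any such graph to one with $dv/dq\ge6$ and extent at least $5kX$ in $q$. The points and directions involved range over a compact set. For a fixed large $r$, the same iterates of $P$ therefore give a wide curve.

If the orbit of $z_0$ is bounded, the connection (\ref{steps}) takes a bounded number of steps. So (\ref{slow}) holds with $B=h^{-3\nu}(n+1)^{\beta/8}$ for some constant $\beta$, as long as $n\le h^{-c}$ and $\nu$ is small. Equations (\ref{upper}) and (\ref{lower}) give the third result. {\em For every $\omega$ there is a dense set of $k>0$ with the following property. Let $z_0$ be independent of $h$, let its orbit be bounded, and assume (\ref{hyp}). Then there are $\beta,c>0$ such that}
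\be\label{R3}
h^{o(1)}\,t^{-\beta}\,\frac hs\le M(t)\le h^{o(1)}\,\frac hs\qquad\mbox{for }\tau\le t\le h^{-c}.
\ee

In conclusion, the Lyapunov law of \cite{iomin} holds before the Ehrenfest time, in the precise form (\ref{MD}) and (\ref{R1}). Under the assumptions of (\ref{R2}) it holds no longer than that, and in particular it does not extend to $t\sim h^{-1/2}$. The disc accessible in logarithmic times contains $h^{-1+o(1)}$ states. The level $h/s$ therefore exceeds the ergodic level by a factor of at least $h^{-1/2+o(1)}$. The excess is carried by a fraction $h^{o(1)}$ of the packet, which reaches weakly unstable orbits. This plateau differs from the one predicted in \cite{stb} for $s\gg\sqrt h$, which precedes the Ehrenfest time and ends there.

The plateau (\ref{R2}) is a statement about $\ln M/\ln h$. It leaves room for subexponential decay in $t-\tau$, and the proof gives no practical estimate of how small $h$ must be. We have not determined the best exponents in (\ref{R3}), nor whether (\ref{R2}) holds when $k^2/\pi$ is rational. Static perturbations, for which (\ref{exact}) is not available, are not covered.

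\end{document}
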